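\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\veps}{\varepsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\od}{\mathfrak o}
\newcommand{\one}{\mathbf 1}
\newcommand{\ess}{\varphi^{-1}(\mathcal B)=_{\mathrm{ess}}\mathcal B}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Short proofs for composition operators]
{Short proofs in the dynamics of composition operators: supercyclicity and odometers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Bayart and Matheron on supercyclic
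composition operators, on frequently hypercyclic composition operators, and on
odometers. Most of the proofs also give stronger statements. In particular, we
characterize the hypercyclic composition operators induced by odometers, and we
show that all of them are frequently hypercyclic.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Linear dynamics}
Let $T$ be a bounded operator on a separable complex Banach space $X$, and let
$\Gamma\subset\CC^*$. A vector $x$ is \textbf{$\Gamma$-supercyclic} if
$\{zT^nx:\ z\in\Gamma,\ n\geq0\}$ is dense, and $T$ is then called
$\Gamma$-supercyclic too. For $\Gamma=\{1\}$ and $\Gamma=\CC^*$, one says
\textbf{hypercyclic} and \textbf{supercyclic}. We also use the sectors
$\Gamma_\alpha=\{re^{it}:\ r>0,\ |t|\leq\alpha\}$ and $\RR_+=\Gamma_0$. The
operator is \textbf{frequently hypercyclic} if some orbit visits each nonempty
open set along a set of times of positive lower density. It is
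\textbf{topologically mixing} if, given nonempty open sets $U,V$, the set
$T^n(U)$ meets $V$ for all large $n$.

We shall use Birkhoff's transitivity theorem: if for all nonempty open $U,V$
some $zT^n(U)$ with $z\in\Gamma$ meets $V$, then $T$ is $\Gamma$-supercyclic.
See \cite{BM09} for background.

\subsection{Composition operators}
Throughout, $(\Omega,\mathcal B,\mu)$ is a nonzero $\sigma$-finite measure
space, and $\varphi:\Omega\to\Omega$ is measurable and nonsingular: preimages of
null sets are null. We suppose that $C_\varphi f=f\circ\varphi$ defines a bounded
operator on a separable Banach space $\X\subset L_0(\Omega,\mu)$.

Hypercyclicity and mixing of $C_\varphi$ were characterized in \cite{BDP,GG}.
Bayart and Matheron \cite{BM} went on to study supercyclicity, frequent
hypercyclicity and odometers. They do not single out one main theorem, so we
prove their principal results on each of these three subjects, at full strength.
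No result of \cite{BM} is used in these proofs.

\smallskip
The first result characterizes $\Gamma_\alpha$-\emph{supercyclicity},
$\alpha<\pi$, by a runaway condition on $\varphi$
\cite[Theorems 2.8 and 2.11]{BM}. For positive scalars on $L_p$, this is due to
D'Aniello and Maiuriello \cite{DM}, who argue with the sign of a real function,
following \cite{Kal,BDP}. For sectors, \cite{BM} uses a lemma of plane geometry
with four estimates. We replace that lemma by one identity: after rotating by
half the argument of the scalar, the sign argument applies again. For the
converse we keep the usual construction from \cite{BDP,DM,BM}, written without
the Supercyclicity Criterion.

The sign argument also handles arbitrary complex scalars when there is no
invariant atom. This was known on $L_p$ \cite[Corollary 2.20]{BM}, through a
study of the eigenvectors of $C_\varphi^*$ and the Le\'on--M\"uller theorem
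\cite{LM}. We need neither, and we are not restricted to $L_p$. The idea of
looking at invariant atoms is credited in \cite{BM} to Darji, Gomes and Var\~ao
\cite{DGV}.

\smallskip
The second result is a sufficient condition for \emph{frequent hypercyclicity}
\cite[Theorem 3.2]{BM}. It is deduced there from a criterion of Grivaux,
Matheron and Menet \cite[Theorem 5.35]{GMM}, which contains the construction of
the vector. We obtain the vector directly, by shifting a series of periodic
vectors at random. Part of the hypothesis turns out to be unnecessary. The use of
the ergodic theorem for this purpose goes back to \cite{BG}, and ergodic measures
have been built from periodic orbits before, for instance in \cite{GIKN} and, for
operators, in \cite{GM}.

\subsection{Odometers}
Composition operators induced by odometers were studied in \cite{BDDD,DGV,BM}.
The hypercyclicity theorem \cite[Theorem 5.1]{BM} is proved by choosing an
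iterate digit by digit, controlling the carries, and applying Hoeffding's
inequality. We average over all iterates instead. The average is the Haar
measure, so carries play no role, and it only remains to compare two product
measures, which we do as Kakutani did \cite{Kak}. The underlying principle, that
the lack of a finite invariant measure produces sets with disjoint images, is
classical \cite{HK}.

This argument gives a necessary and sufficient condition, which also
characterizes frequent hypercyclicity. It answers Questions 5.6, 5.7 and 5.21 of
\cite{BM}, the last of which is also part of \cite[Question 2]{DGV}. Finally, we
shorten the proof of the characterization of mixing \cite[Theorem 5.8]{BM}.

\subsection{Organization of the paper}
Section \ref{sec:sc} deals with supercyclicity, Section \ref{sec:fhc} with
frequent hypercyclicity, and Section \ref{sec:od} with odometers. They are
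independent, except that frequent hypercyclicity of odometers relies on
Section \ref{sec:fhc}.

\section{Supercyclic composition operators}\label{sec:sc}

\subsection{Framework}
We keep the labels of \cite{BM} for the conditions on $\X$. Below, $E$ and $F$
are sets of finite measure, and $0\cdot\infty=0$.
\begin{itemize}
\item[(H1)] The functions $\one_E$ belong to $\X$.
\item[(H2)] They belong to $\X$ and span a dense subspace.
\item[(C1')] $\mu(|f|\geq1)\,\mu(|g|\geq1)\to0$ as $\|f\|\,\|g\|\to0$.
\item[(C2')] $\|\one_E\|\,\|\one_F\|\to0$ as $\mu(E)\mu(F)\to0$.
\end{itemize}
With $f=g$, (C1') shows that convergence in $\X$ implies convergence in measure,
hence a.e.\ convergence of a subsequence. With $E=F$, (C2') gives
\begin{itemize}
\item[(C2)] $\|\one_E\|\to0$ as $\mu(E)\to0$.
\end{itemize}

The notation $\ess$ means that every measurable set has the form
$\varphi^{-1}(S)$ mod $\mu$, with $S\in\mathcal B$. The \textbf{Supercyclic
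Runaway Condition} (SRC) asks that, given $A$ of finite measure and $\veps>0$,
there be $n\geq1$ and a measurable $B\subset A$ with
\[
\mu(A\setminus B)<\veps\qquad\text{and}\qquad
\mu^*(\varphi^n(B))\,\mu(\varphi^{-n}(B))<\veps,
\]
where $\mu^*$ is outer measure. An \textbf{invariant atom} is an atom $F$ of
positive measure with $\varphi^{-1}(F)=F$ mod $\mu$. We write $T=C_\varphi$.

\subsection{Supercyclicity}
The following statement combines Theorems 2.8 and 2.11 of \cite{BM}.

\begin{theorem}\label{thm:sc}
Consider the following assertions.
\begin{itemize}
\item[\rm(i)] $T$ is $\Gamma_\alpha$-supercyclic for some $\alpha<\pi$.
\item[\rm(ii)] $T\oplus T$ is $\RR_+$-supercyclic.
\item[\rm(iii)] $\ess$ and {\rm(SRC)} holds.
\end{itemize}
Then {\rm(i)} implies {\rm(iii)} under {\rm(H1)} and {\rm(C1')}, and {\rm(iii)}
implies {\rm(ii)} under {\rm(H2)} and {\rm(C2')}. Since {\rm(ii)} trivially
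implies {\rm(i)}, the assertions are equivalent when all four conditions hold.
\end{theorem}

We start with a standard fact, whose first part goes back to \cite{Whi}.

\begin{fact}\label{fact:range}
Suppose that {\rm(H1)} and {\rm(C1')} hold and that $T$ is $\Gamma$-supercyclic.
Then $\ess$. Moreover, given $u,v\in\X$ and $\delta>0$, there are $f\in\X$,
$n\geq1$ and $\lambda\in\Gamma$ with $\|f-u\|<\delta$ and
$\|\lambda T^nf-v\|<\delta$.
\end{fact}

\begin{proof}
Let $x$ be $\Gamma$-supercyclic. Then $\X$ is the union of the subspaces $\CC x$
and $\overline{T\X}$, so it is one of them. If $\X=\CC x$, then $\Omega$ is an
atom and $T=I$. Thus $T$ has dense range in any case. If $\mu(E)<\infty$, we may
therefore write $\one_E=\lim f_k\circ\varphi$ a.e., so that
$E=\varphi^{-1}(\{f_k\to1\})$ mod $\mu$. Countable unions give $\ess$. Finally,
the vectors $f=zT^mx$ with $z\in\Gamma$, $m\geq 0$ are dense, and each $Tf$ is
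$\Gamma$-supercyclic because $zT^{m+1}$ has dense range.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sc}]
(i)$\implies$(iii). Let $\mu(A)<\infty$, $\delta>0$ and $b:=1/\cos(\alpha/2)$.
Choose $f$, $n$ and $\lambda=re^{2it}$, with $r>0$ and $|t|\leq\alpha/2$, such
that $g:=f-b\one_A$ and $g':=\lambda T^nf+b\one_A$ have norm less than $\delta$.
Put
\[
h:=\re(e^{it}f),\qquad\text{so that}\qquad
r\,h\circ\varphi^n=\re(e^{-it}\lambda T^nf).
\]
Let $\xi:=|g|$ and $\xi':=|g'|$. As $b\cos t\geq1$, we have everywhere
\begin{equation}\label{eq:sign}
h\geq\one_A-\xi\qquad\text{and}\qquad r\,h\circ\varphi^n\leq-\one_A+\xi'.
\end{equation}
So $h>1/2$ and $h\circ\varphi^n<-1/(2r)$ on
$B:=A\cap\{\xi<1/2\}\cap\{\xi'<1/2\}$. Using \eqref{eq:sign} again, we get
\begin{equation}\label{eq:incl}
\varphi^n(B)\subset\{2r\xi\geq1\}\qquad\text{and}\qquad
\varphi^{-n}(B)\subset\{2\xi'/r\geq1\}.
\end{equation}
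Now $\|2rg\|\,\|2g'/r\|<4\delta^2$. By (C1'), both $\mu(A\setminus B)$ and
$\mu^*(\varphi^n(B))\,\mu(\varphi^{-n}(B))$ tend to $0$ with $\delta$.

\smallskip
(iii)$\implies$(ii). Let $u_1,u_2,v_1,v_2$ be simple functions vanishing outside
a set $A$ of finite measure. Given $\delta>0$, choose $n$ and measurable sets
$B\subset A$ and $F\supset\varphi^n(B)$ with $\mu(A\setminus B)<\delta$ and
$\mu(F)\mu(\varphi^{-n}(B))<\delta$. We may take both factors finite: intersect
$F$ with a large set $\Omega'$ of finite measure and $B$ with
$\varphi^{-n}(\Omega')$, and note that $\varphi^{-n}(B)$ is null if $F$ is.
Applying $\ess$ repeatedly to the level sets of $v_i$, write
$v_i=w_i\circ\varphi^n$, where $w_i$ is a combination of indicator functions with
the same coefficients as $v_i$.

Put $y_i:=u_i\one_B$ and $z_i:=w_i\one_F$, and let $\delta\to0$. By (C2), (C2')
and the triangle inequality, for $i,j\in\{1,2\}$,
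\[
y_i\to u_i,\qquad T^nz_i=v_i\one_{\varphi^{-n}(F)}\to v_i,\qquad
\|T^ny_i\|\,\|z_j\|\to0.
\]
The last relation provides $r=r(\delta)>0$ such that $rT^ny_i\to0$ and
$z_i/r\to0$ for $i=1,2$. Then $f_i:=y_i+z_i/r\to u_i$ and $rT^nf_i\to v_i$, and
the transitivity theorem applies.
\end{proof}

\subsection{Arbitrary scalars}
The next theorem extends from $L_p$ to $\X$ the description of the gap between
supercyclicity and $\RR_+$-supercyclicity given in \cite[Corollary 2.20]{BM}. It
is not needed elsewhere.

\begin{theorem}\label{thm:atom}
Under {\rm(H1)}, {\rm(H2)}, {\rm(C1')} and {\rm(C2')}, a supercyclic
$T=C_\varphi$ is $\RR_+$-supercyclic if and only if there is no invariant atom.
\end{theorem}

\begin{proof}
Evaluation on an invariant atom is a nonzero continuous functional which is
constant along orbits, and this rules out $\RR_+$-supercyclicity. Suppose now
that there is no invariant atom. By Fact \ref{fact:range} and Theorem
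\ref{thm:sc}, we only have to prove (SRC).

Call a measurable set $E$ \emph{free} if $E\cap\varphi^{-1}(E)=\varnothing$. By
exhaustion, there are disjoint free sets $E_1,E_2,\dots$ of finite measure such
that all free subsets of $F:=\Omega\setminus\bigcup_jE_j$ are null. We claim that
$F$ is null. For $S\in\mathcal B$, the sets $S\setminus\varphi^{-1}(S)$ and
$\varphi^{-1}(S)\setminus S$ are free. Hence $f\circ\varphi=f$ a.e.\ on $F$ for
$f=\one_S$, and so for every measurable $f$. Each element of $\X$ therefore
agrees on $F$ with a multiple of a fixed supercyclic vector, so $F$ is null or an
atom. Also, working mod $\mu$, write $F=\varphi^{-1}(S)$. The choices $f=\one_F$
and $f=\one_S$ give $F\subset\varphi^{-1}(F)$ and $F\subset S$, whence
$\varphi^{-1}(F)=F$. The claim follows.

It is thus enough to check (SRC) when $A\subset U\cap\varphi^{-1}(U)$, where
$U=E_1\cup\dots\cup E_N$ for some $N$. Put $u:=\one_U$,
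$v:=\sum_{j\leq N}j\one_{E_j}$ and
\[
H(z,w):=\max\bigl(-m,\ m-2N|z-w|\bigr),\qquad\text{where } m=\min(|z|,|w|).
\]
The function $H$ is Lipschitz, and $H(\lambda z,\lambda w)=|\lambda|H(z,w)$. It
vanishes when $zw=0$, while $H(1,1)=1$ and $H(i,j)\leq-1$ for distinct
$i,j\in\{1,\dots,N\}$. As the $E_j$ are free, this gives $H(u,Tu)\geq\one_A$ and
$H(v,Tv)\leq-\one_A$.

Choose $f,n,\lambda$ such that $g:=f-u$ and $g':=\lambda T^nf-v$ have norm less
than $\delta$. If $L$ is a Lipschitz constant of $H$ for the maximum norm, then
\eqref{eq:sign} holds with $h:=H(f,Tf)$, $r:=|\lambda|$,
\[
\xi:=L\max(|g|,|Tg|)\qquad\text{and}\qquad\xi':=L\max(|g'|,|Tg'|).
\]
So \eqref{eq:incl} holds as well. Split each level set of $\xi$ or $\xi'$ into
the level sets of the two functions in the maximum. Since $T$ is bounded, (C1')
gives (SRC) as before.
\end{proof}

\section{Frequently hypercyclic composition operators}\label{sec:fhc}

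In this section $\mu$ is finite, and we normalize it so that $\mu(\Omega)=1$. A
set $E\in\mathcal B$ is \textbf{periodic} if $\varphi^{-d}(E)=E$ for some
$d\geq1$. These sets form an algebra $\mathcal P$, and we put
$\X_0:=\operatorname{span}\{\one_E:\ E\in\mathcal P\}$. One more condition from
\cite{BM} is needed.
\begin{itemize}
\item[(C3)] There is $M$ such that $hf\in\X$ and $\|hf\|\leq M\|h\|_\infty\|f\|$
for all $h\in L_\infty$ and $f\in\X$.
\end{itemize}

\begin{theorem}\label{thm:fhc}
Let $\X$ satisfy {\rm(H1)}, {\rm(C2)} and {\rm(C3)}, with $\X_0$ dense. Suppose
that for each $\veps>0$ there are $B\in\mathcal P$ and $n\geq1$ such that
\begin{equation}\label{eq:run}
\mu(B)\leq\veps\qquad\text{and}\qquad
\mu(\Omega\setminus\varphi^{-n}(B))\leq\veps.
\end{equation}
Then $C_\varphi$ is frequently hypercyclic.
\end{theorem}

This contains \cite[Theorem 3.2]{BM}. The hypothesis there implies that $\X_0$ is
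dense, and it requires \eqref{eq:run} for all the sets $\varphi^{-k}(B)$ with
$0\leq k\leq\kappa d$, where $d$ is a period of $B$ and $\kappa>0$ is fixed. We
only use $k=0$. (The measure space is assumed separable there, which makes $\X$
separable by (C2).)

The proof rests on a lemma about general operators. If $T^dz=z$, let
\[
N(z):=\frac1d\sum_{k=0}^{d-1}\|T^kz\|,
\]
which does not depend on the choice of the period $d$.

\begin{lemma}\label{lem:fhc}
Let $T$ be an operator on a separable Banach space $X$. If, for every $\veps>0$,
the periodic vectors $z$ with $N(z)<\veps$ are dense, then $T$ is frequently
hypercyclic.
\end{lemma}

\begin{proof}
Let $(u_j)_{j\geq1}$ run through a countable dense set, taking each value
infinitely often. Put $d_0:=1$. Choose inductively periodic vectors $z_j$, and
periods $d_j$ of $z_j$ divisible by $d_{j-1}$, such that
\[
\|z_1+\dots+z_j-u_j\|<2^{-j}\qquad\text{and}\qquad N(z_j)<2^{-j}/d_{j-1}.
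\]
Equip the compact group $G:=\varprojlim\ZZ/d_j\ZZ$ with its Haar probability
measure. The translation $g\mapsto g+1$ is ergodic, because the multiples of $1$
are dense. Since $\sum_jN(z_j)<\infty$, the series
\[
F(g):=\sum_{j\geq1}T^{g_j}z_j,\qquad g=(g_j)\in G,
\]
converges absolutely a.e., and $F(g+1)=TF(g)$.

The set $\{g_j=0\}$ has measure $1/d_j$. On this set the first $j$ terms of $F$
are $z_1,\dots,z_j$, and the mean norm of the remainder is at most
$d_j\sum_{i>j}N(z_i)<2^{-j}$. Hence $G_j:=\{\|F-u_j\|<2^{1-j}\}$ has positive
measure. By the pointwise ergodic theorem, for almost every $g$ all the sets
$\{n:\ g+n\in G_j\}$ have positive density. As $T^nF(g)=F(g+n)$, the vector
$F(g)$ is frequently hypercyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fhc}]
For $E\in\mathcal P$, let $\nu(E)$ be the average of $\mu(\varphi^{-k}(E))$ over
a period. Then $\nu$ is a finitely additive, $\varphi$-invariant probability on
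$\mathcal P$. Put
\[
c(\delta):=\sup\{\nu(E):\ E\in\mathcal P,\ \mu(E)<\delta\}
\qquad\text{and}\qquad c:=\inf_{\delta>0}c(\delta).
\]
We claim that $c=1$. Take $B$ and $n$ as in \eqref{eq:run}, with
$\veps=\delta/2$. If $E\in\mathcal P$ has small enough measure, then by
nonsingularity both $E\cup B$ and $\varphi^{-n}(E\cup B^c)$ have $\mu$-measure
less than $\delta$. Therefore
\[
1+\nu(E)=\nu(E\cup B)+\nu(E\cup B^c)\leq2c(\delta).
\]
The supremum over these $E$ gives $1+c\leq2c(\delta)$. So $1+c\leq2c$, as
claimed.

Thus there are $E_j\in\mathcal P$ with $\mu(E_j)\to0$ and $\nu(E_j^c)\to0$. Given
$u\in\X_0$, the periodic vectors $z_j:=u\one_{E_j^c}$ tend to $u$ by (C2) and
(C3). These two conditions also give, for each $\eta>0$, a constant $K$ such that
$\|\one_S\|\leq\eta+K\mu(S)$ for all $S\in\mathcal B$. Hence
\[
N(z_j)\leq M\|u\|_\infty\bigl(\eta+K\nu(E_j^c)\bigr).
\]
So $N(z_j)\to0$, and Lemma \ref{lem:fhc} applies.
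\end{proof}

\begin{corollary}\label{cor:fhc}
Let $\X=L_p(\Omega,\mu)$, $1\leq p<\infty$, with $\X_0$ dense. If $C_\varphi$ is
hypercyclic, then it is frequently hypercyclic.
\end{corollary}

\begin{proof}
Given $\delta>0$, there are $f\in\X_0$ and $n\geq1$ with $\|f\|<\delta$ and
$\|f\circ\varphi^n-\one\|<\delta$. The periodic set $B:=\{|f|>1/2\}$ satisfies
\eqref{eq:run} with $\veps=(2\delta)^p$.
\end{proof}

This applies to odometers and to the diagonal translations of
\cite[Section 6]{BM}, since in both cases the cylinder sets are periodic.

\section{Composition operators induced by odometers}\label{sec:od}

\subsection{Notation}
Let $\Omega=\prod_{i\geq1}\Omega_i$, where $\Omega_i=\ZZ/m_i\ZZ$ is identified
with $\{0,\dots,m_i-1\}$ and $m_i\geq2$. Let $\mu=\otimes_i\mu_i$, each $\mu_i$
being a probability measure with full support. The odometer $\od$ adds
$(1,0,0,\dots)$, with carries to the right. Put $M_i:=m_1\cdots m_{i-1}$. If
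$k=\sum_ik_iM_i$ with $0\leq k_i<m_i$, then $\od^k$ adds $(k_1,k_2,\dots)$. We
assume that $C_\od$ is bounded on $L_p(\Omega,\mu)$, $1\leq p<\infty$.

Let $\nu$ be the product of the uniform measures, which is $\od$-invariant, and
put
\[
\rho(k):=\sup\{\mu(B):\ B\cap\od^k(B)=\varnothing\}.
\]
The following fact is a special case of results of \cite{BDP}.

\begin{fact}\label{fact:rho}
If $\sup_k\rho(k)=1$, then $C_\od$ is hypercyclic. It is topologically mixing if
and only if $\rho(k)\to1$.
\end{fact}

\begin{proof}
Let $u,v$ be bounded, and let $B\cap\od^k(B)=\varnothing$. Define
$f:=v\circ\od^{-k}$ on $\od^k(B)$ and $f:=u$ elsewhere. Then $f=u$ and
$f\circ\od^k=v$ on $B$, so $\|f-u\|$ and $\|C_\od^kf-v\|$ are at most
$2(\|u\|_\infty+\|v\|_\infty)\mu(B^c)^{1/p}$. This proves both sufficiency
statements. Conversely, if $\|f-\one\|<\delta$ and $\|C_\od^kf+\one\|<\delta$,
the set $\{\re f>0>\re f\circ\od^k\}$ shows that $\rho(k)\geq1-2\delta^p$.
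\end{proof}

\subsection{Hypercyclicity and frequent hypercyclicity}
The Hellinger affinity between $\mu_i$ and the uniform measure is
\[
a_i:=\sum_{j\in\Omega_i}\sqrt{\mu_i(j)/m_i}\in(0,1].
\]

\begin{theorem}\label{thm:od}
The following are equivalent.
\begin{itemize}
\item[\rm(i)] $\prod_{i\geq1}a_i=0$.
\item[\rm(ii)] $C_\od$ is hypercyclic.
\item[\rm(iii)] $C_\od$ is frequently hypercyclic.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\implies$(ii). Fix $n$, and let $C$ range over the $M_{n+1}$ cylinders
obtained by prescribing the first $n$ coordinates. Let $E$ be the union of those
with $\mu(C)>\nu(C)$. Then
\[
\mu(E^c)+\nu(E)=\sum_C\min(\mu(C),\nu(C))
\leq\sum_C\sqrt{\mu(C)\nu(C)}=a_1\cdots a_n.
\]
Since $\od$ permutes these cylinders in a single cycle, the average of
$\mu(\od^k(E))$ over $1\leq k\leq M_{n+1}$ is $\nu(E)$. Pick $k$ with
$\mu(\od^k(E))\leq\nu(E)$. The set $B:=E\setminus\od^k(E)$ shows that
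$\rho(k)\geq1-a_1\cdots a_n$, and Fact \ref{fact:rho} applies.

(ii)$\implies$(iii) is Corollary \ref{cor:fhc}.

(iii)$\implies$(i). If $\prod_ia_i>0$, then $\mu$ and $\nu$ are equivalent, by
Kakutani's theorem \cite{Kak}. Some subsequence of the orbit of a hypercyclic
vector $f$ tends to $0$ in $\mu$-measure, hence in $\nu$-measure. As $\nu$ is
invariant, this forces $f=0$, which is absurd.
\end{proof}

The last implication is not needed to recover the results of \cite{BM}. These are
expressed with
\[
\theta_i:=\max\{\mu_i(D)-\mu_i(D+k):\ D\subset\Omega_i,\ k\in\Omega_i\}.
\]

\begin{corollary}\label{cor:theta}
If $\sum_i\theta_i^2=\infty$, then $C_\od$ is frequently hypercyclic. This is the
case if $\frac1n\bigl(\sum_{s=1}^n\theta_{i_s}\bigr)^2\to\infty$ for some
increasing sequence $(i_s)$.
\end{corollary}

\begin{proof}
The sets $D$ and $D+k$ have the same cardinality. Hence, by the identity
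$s-t=(\sqrt s-\sqrt t)(\sqrt s+\sqrt t)$ and the Cauchy--Schwarz inequality,
\[
\theta_i\leq\sum_j|\mu_i(j)-1/m_i|\leq\sqrt{(2-2a_i)(2+2a_i)}.
\]
So $a_i^2\leq1-\theta_i^2/4$, and $\prod_ia_i=0$. For the second assertion, use
$\frac1n\bigl(\sum_{s\leq n}\theta_{i_s}\bigr)^2\leq\sum_{s\leq n}\theta_{i_s}^2$.
\end{proof}

The condition on $(i_s)$ is hypothesis (b) of \cite[Theorem 5.1]{BM}. We have
thus proved that theorem without its hypothesis (a), which served to control the
carries. Theorems 5.13 and 5.22 of \cite{BM}, on frequent and
$\mathcal U$-frequent hypercyclicity, follow as well, since their hypotheses
force $\limsup\theta_i=1$. Theorem \ref{thm:od} also shows that the answer to
\cite[Question 5.21]{BM} is negative: no $C_\od$ is hypercyclic without being
frequently hypercyclic.

\begin{example}
As in \cite[Example 5.5]{BM}, let $m_i=2$ for all $i$ and
$\mu_i(0)=\frac12+i^{-\alpha}$ for large $i$, where $\alpha>0$. Then
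$1-a_i^2\sim i^{-2\alpha}$, so $C_\od$ is hypercyclic exactly when
$\alpha\leq1/2$. Testing on the indicator function of
$\{x_1=\dots=x_n=1\}$ gives
$\|C_\od^{2^n-1}\|^p\geq\prod_{i\leq n}\mu_i(0)/\mu_i(1)$, which tends to
infinity if $\alpha\leq1$. So for $1/2<\alpha\leq1$, the operator is neither
hypercyclic nor power-bounded. This settles \cite[Questions 5.6 and 5.7]{BM}.
\end{example}

\subsection{Mixing}
For $1\leq j<m_i$, let $\kappa_{i,j}$ be the largest $\mu_i$-measure of a subset
of $\{0,\dots,m_i-1\}$ containing no two integers with difference $j$, and put
$\kappa_i:=\min_j\kappa_{i,j}$. The next statement is \cite[Theorem 5.8]{BM}.
Necessity reduces to Fubini's theorem. For sufficiency we use the same two
coordinates as \cite{BM}, and working modulo $m_i$ shortens the case analysis.

\begin{theorem}
$C_\od$ is topologically mixing if and only if $\kappa_i\to1$.
\end{theorem}

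\begin{proof}
We compare $\rho$ with $\kappa$ and apply Fact \ref{fact:rho}.

Let $k=jM_i$ with $1\leq j<m_i$. When $x_i+j<m_i$, the map $\od^k$ adds $j$ to
$x_i$ and changes nothing else. So if $B\cap\od^k(B)=\varnothing$, every section
of $B$ in the $i$-th direction has $\mu_i$-measure at most $\kappa_{i,j}$. By
Fubini's theorem, $\rho(jM_i)\leq\kappa_{i,j}$. Hence $\rho(k)\to1$ implies
$\kappa_i\to1$.

Conversely, let $D_{i,j}$ be the intersection of two sets realizing
$\kappa_{i,j}$ and $\kappa_{i,m_i-j}$. It is disjoint from its translate by $j$
\emph{modulo} $m_i$, and its complement has measure at most $2(1-\kappa_i)$. Put
also $D_{i,m_i}:=\Omega_i$. Given $k\geq1$, choose $i$ with $M_i\leq k<M_{i+1}$,
let $j:=\lfloor k/M_i\rfloor$, and set
\[
B:=\{x:\ x_i\in D_{i,j}\cap D_{i,j+1},\ x_{i+1}\in D_{i+1,1}\}.
\]
The map $\od^k$ adds $j$ or $j+1$ to $x_i$, modulo $m_i$. If the amount added is
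$m_i$, it also adds $1$ to $x_{i+1}$, modulo $m_{i+1}$. In every case it moves
the points of $B$ out of $B$. Therefore
$1-\rho(k)\leq4(1-\kappa_i)+2(1-\kappa_{i+1})$, and $\kappa_i\to1$ implies
$\rho(k)\to1$.
\end{proof}

\end{document}
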